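\documentclass[leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\da}{\mathbin{\downarrow}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator*{\colim}{colim}

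\title{Free cocompletions over an $(\infty,2)$-categorical base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an $\infty$-category $T$, Shah proved that $T$-spaces are freely generated by a point under $T$-colimits, and that parametrized presheaves form the free cocompletion. Martini and Wolf extended this to categories internal to an $\infty$-topos. We prove it when $T$ is an arbitrary small $(\infty,2)$-category, and more generally in every $(\infty,2)$-topos and for every class of diagram shapes. We also prove a converse: a presentable $(\infty,2)$-category with exponentiable fibrations satisfies the theorem on presheaves if and only if it is an $(\infty,2)$-topos.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation from parametrized homotopy theory}: Let $T$ be a small $\infty$-category, and let $\Cat_T$ consist of the \emph{$T$-categories}, i.e.\ the presheaves of $\infty$-categories on $T$. Shah proved that the $T$-category $\underline{\Spc}_T$ of $T$-spaces is the free $T$-cocomplete $T$-category on a point \cite[Theorem~1.1]{Shah}. For the orbit category of a finite group this had been conjectured by Hill. The result is a special case of the universal property of the $T$-category of presheaves \cite[Theorem~11.5]{Shah}. Cocompletions under restricted classes of colimits were then constructed in \cite{ShahII}, and Martini and Wolf \cite[Theorem~7.1.1 and \S7.1]{MW} established both kinds of result with $\Cat_T$ replaced by the categories $\Cat(\cB)$ internal to an $\infty$-topos $\cB$.

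In all of these theorems the base has only invertible $2$-morphisms. This excludes many structures that one would like to treat as parameters. An $\infty$-category with a monad, an adjunction, and an $\infty$-category acted on by a monoidal $\infty$-category are all $T$-categories for a suitable $(\infty,2)$-category $T$. As soon as $T$ has a single non-invertible $2$-morphism, $\Cat_T$ is not of the form $\Cat(\cB)$ (Remark~\ref{rem:new}).

The common generalization of $\Cat_T$ and $\Cat(\cB)$ is the notion of an \emph{$(\infty,2)$-topos}, due to Abell\'an and Martini. We use their Giraud-type characterization \cite[Theorem~1]{AM} as the definition: an $(\infty,2)$-topos is an accessible localization of some $\Cat_T$, with $T$ a small $(\infty,2)$-category, whose reflector preserves comma objects.

\medskip
\textbf{Question}: In which $(\infty,2)$-categories $\cK$ does Shah's theorem hold?
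\medskip

The statement has to be formulated with some care. The fiberwise opposite of a $T$-category is indexed by $T$ with its $2$-morphisms reversed, so presheaves cannot be defined as functors out of an opposite. Fiberwise cores do not form a $T$-category either, so one cannot argue object by object.

We therefore work with fibrations. A \emph{large object} $E$ of $\cK$ assigns to each $X\in\cK$ a large $\infty$-category $E(X)$, turning colimits into limits. It is \emph{cocomplete} if restriction along each cocartesian fibration of $\cK$ has a left adjoint that commutes with base change. We write $\underline{\Fun}^L$ for the part of the internal hom consisting of the maps that preserve these colimits. A \emph{presheaf object} for $C\in\cK$ is a map $y:C\to\PP(C)$ to a large object such that $w\mapsto y\da w$ identifies $\PP(C)(X)$ with the two-sided discrete fibrations over $C\times X$. In particular, $\underline{\Spc}_{\cK}=\PP(1)$ classifies left fibrations. These definitions agree with those of Shah and of Martini--Wolf in the cases they consider (\S\ref{sec:examples}).

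\begin{thm}\label{thm:main}
Let $\cK$ be any $(\infty,2)$-topos, for example $\Cat_T$ for any small $(\infty,2)$-category $T$. Then every $C\in\cK$ has a presheaf object $\PP(C)$, which is cocomplete. For every cocomplete large object $E$, restriction along $y$ is an equivalence
\[ \underline{\Fun}^L(\PP(C),E)\xrightarrow{\ \simeq\ }\underline{\Fun}(C,E). \]
In particular, $\underline{\Fun}^L(\underline{\Spc}_{\cK},E)\simeq E$. More generally, for any class $\cU$ of cocartesian fibrations, the closure of $C$ in $\PP(C)$ under $\cU$-colimits is the free $\cU$-cocompletion of $C$.
\end{thm}

One may ask whether the topos axioms are really needed. The internal homs above exist because products preserve colimits, and their analogues over a base exist when fibrations are exponentiable (Definition~\ref{dfn:exp}). This is the two-dimensional counterpart of local cartesian closure. Under this assumption we answer the Question completely.

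\begin{thm}\label{thm:converse}
Let $\cK$ be a presentable $(\infty,2)$-category with exponentiable fibrations. If an object $C$ has a presheaf object, then all the conclusions of Theorem~\ref{thm:main} hold for $C$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\cK$ is an $(\infty,2)$-topos.
\item The conclusions of Theorem~\ref{thm:main} hold for every $C\in\cK$.
\item Every $C\in\cK$ has a presheaf object.
\end{enumerate}
\end{thm}

\begin{rem}
The implication $(2)\Rightarrow(1)$ fails without exponentiability (Example~\ref{exm:lex}), and it fails if (2) is required only for $C=1$ (Example~\ref{exm:point}). The implication $(3)\Rightarrow(1)$ should be compared with \cite[Theorem~1]{AM}, where classifiers for all cartesian and all cocartesian fibrations are required in addition to exponentiability.
\end{rem}

\subsection*{What was known?}
Besides \cite{Shah,ShahII,MW}, the closest work is \cite{AM}. There, Kan extensions of fibrations and a fully faithful Yoneda embedding into a classifier of non-discrete two-sided fibrations are constructed in any $(\infty,2)$-topos. Our \S\ref{sec:topoi} is a discrete variant of that construction. To our knowledge, the universal property and the converse are new. They concern the cocompletion of an object \emph{inside} an $(\infty,2)$-category, as opposed to the cocompletion of an $(\infty,2)$-category itself, for which see \cite{AHM}.

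There are well-known precedents for ordinary $2$-categories. The definition of a presheaf object is Street's \cite{StreetCosmoi}, who also constructed free cocompletions of ordinary categories varying over a bicategory \cite[Theorem~9.3]{StreetConspectus}. Weber showed that cocomplete presheaf objects in a good Yoneda structure are free cocompletions \cite[Theorem~3.20]{Weber}, and more general formal results are due to Koudenburg \cite[Theorem~7.6]{Koudenburg} and Arkor--McDermott \cite{ArkorMcDermott}. The argument of \S\ref{sec:universal} follows this classical pattern.

\subsection*{Linear overview}
\begin{enumerate}[leftmargin=7ex]
\item[(\S2)] We describe profunctors as the local objects among spans and prove a base change result for this localization (Proposition~\ref{prp:basechange}).
\item[(\S3)] We define colimits and show that their existence is local on the base (Lemma~\ref{lem:local}).
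\item[(\S4)] We prove the universal property of presheaf objects (Theorem~\ref{thm:universal}).
\item[(\S5)] We construct presheaf objects in an $(\infty,2)$-topos, which proves Theorem~\ref{thm:main}.
\item[(\S6)] We use presheaf objects to compute comma objects in a localization, which proves Theorem~\ref{thm:converse}.
\item[(\S7)] We compare with the earlier theorems, give a criterion for a $T$-category to be cocomplete, and give the two counterexamples.
\end{enumerate}

\subsection*{Notation and conventions}
All notions are homotopy invariant. $\Cat$ denotes small $\infty$-categories, and `large' refers to a second universe. A presentable $(\infty,2)$-category is a presentable $\infty$-category with an action $I\otimes X$ of $\Cat$ that preserves colimits in each variable. Cotensors are written $X^I$. For $a:A\to Y$ and $b:B\to Y$, the comma object is
\[ a\da b=A\times_Y Y^{[1]}\times_Y B, \]
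with projections $p$ to $A$ and $q$ to $B$. We write $a\da Y$ for $a\da\id_Y$. Limits and colimits in $\cK$ are small and conical, and slices are formed in the underlying $\infty$-category. Dual statements are obtained by reversing $2$-morphisms.

\section{Fibrations and profunctors}

Throughout \S\S2--4, $\cK$ is a presentable $(\infty,2)$-category. In this section we collect the facts about fibrations in $\cK$ that we need.

\subsection*{Large objects}

\begin{dfn}
A \emph{large object} $E$ is a presheaf of large spaces on $\cK$ that takes colimits to limits. Its \emph{stage} at $X\in\cK$ is the $\infty$-category $E(X)$ defined by $\Map(I,E(X))=\Map(I\otimes X,E)$. Objects of $\cK$ are called \emph{small}. For large objects $D$ and $E$ we put $\Fun(D,E)=\lim_{X\to D}E(X)$.
\end{dfn}

Limits and cotensors of large objects are computed stagewise. For $w\in E(X)$ and $u:X'\to X$, we write $wu$ for the restriction of $w$. A map of small objects has an adjoint exactly when it has stagewise adjoints that commute with restriction.

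A \emph{full subobject} $D\subset E$ is a stagewise fully faithful map of large objects. It amounts to a class of objects of the $E(X)$ that is stable under restriction and satisfies:
\begin{enumerate}
\item[(F1)] if $X=\colim X_i$, then $w\in E(X)$ is in the class whenever all $w|_{X_i}$ are;
\item[(F2)] $w\in E([1]\otimes X)$ is in the class whenever its two ends are.
\end{enumerate}
Full subobjects are closed under intersection. The objects at which a given arrow of $\Fun(D,E)$ is invertible form a full subobject of $D$.

\subsection*{Fibrations}
A map $\pi:K\to X$ in $\cK$ is a \emph{cocartesian fibration} if it is one at each stage and restriction preserves cocartesian arrows. For $u:X'\to X$, let $\pi_u:K_u\to X'$ be its pullback.

\begin{rec}[{\cite{StreetFib}, \cite[Theorem~5.2.8]{RV}}]\label{rec:street}
The map $\pi$ is a cocartesian fibration if and only if the full inclusion $K\to\pi\da X$ has a left adjoint whose unit is inverted by the projection to $X$. The $K$-component of the unit is then cocartesian, and every cocartesian arrow is a restriction of it. In that case, for any $u$, the full inclusion $K_u\to\pi\da u$ has a left adjoint, whose unit is invertible in $X'$ and cocartesian in $K$.
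\end{rec}

\begin{dfn}\label{dfn:exp}
$\cK$ has \emph{exponentiable fibrations} if, for every cartesian or cocartesian fibration $K\to X$, the functor $-\times_XK:\cK_{/X}\to\cK$ preserves colimits and tensors. Here $I\otimes Z$ lies over $X$ via its projection to $Z$.
\end{dfn}

This holds in $\Cat$ \cite{AF}.

\begin{lem}\label{lem:cyl}
Suppose that $\cK$ has exponentiable fibrations. Let $K\to[1]\otimes Y$ be a cocartesian fibration, with pullbacks $K_0,K_1$ to the two ends and pushforward $\tau:K_0\to K_1$. Then the cocartesian arrow $[1]\otimes K_0\to K$ induces an equivalence
\[ \Cyl(\tau):=([1]\otimes K_0)\sqcup_{\{1\}\otimes K_0}K_1\xrightarrow{\ \simeq\ }K. \]
Dually, a cartesian fibration is the pushout $K_0\sqcup_{\{0\}\otimes K_1}([1]\otimes K_1)$.
\end{lem}

\begin{proof}
Put $X=[1]\otimes Y$ and fix $E\in\cK$. By the adjoint functor theorem there is an $F\to X$ such that the $\infty$-category of lifts of any $Z\to X$ to $F$ is $E(Z\times_XK)$. Taking $Z=X$ shows that $E(K)$ is the $\infty$-category of sections of $[1]\times_{X(Y)}F(Y)\to[1]$, whose fibers are $E(K_0)$ and $E(K_1)$. So $E(K)\to E(K_0)\times E(K_1)$ is a bifibration \cite[Proposition~2.4.7.10]{HTT}, and
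\[ E(K)\to E(\Cyl(\tau))=E(K_0)\da\tau^* \]
is a map of bifibrations. Over $g\in E(K_1)$ it is a map of right fibrations $E(K)_g\to E(K_0)_{/g\tau}$, and it suffices to show that this is an equivalence.

The inclusion $K_1\to K$ has a left adjoint retraction $r$ with cocartesian unit, and $r|_{K_0}=\tau$. Hence $r^*$ is a fully faithful right adjoint to $E(K)\to E(K_1)$, so $gr$ is final in $E(K)_g$. Its image is $\id_{g\tau}$, which is also final. A map of right fibrations that takes a final object to a final object is an equivalence.
\end{proof}

\subsection*{Profunctors}

\begin{rec}\label{rec:bifib}
A span of $\infty$-categories $(p,q):M\to C\times X$ is a \emph{bifibration} \cite[\S2.4.7]{HTT} if $q$ is a cocartesian fibration whose cocartesian arrows are exactly those inverted by $p$, and $p$ is a cartesian fibration whose cartesian arrows are exactly those inverted by $q$. Equivalently, $(p,q)$ has contractible spaces of lifts against
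\begin{enumerate}
\item[(a)] $\{0\}\subset[1]$ and $\{0,2\}\subset[2]$, over simplices whose first edge is invertible in $C$;
\item[(b)] $\{1\}\subset[1]$ and $\{0,2\}\subset[2]$, over simplices whose last edge is invertible in $X$.
\end{enumerate}
Indeed, given the first condition of (a), the second is equivalent to unique lifting against $\Lambda^2_0\subset[2]$. So (a) says that arrows invertible in $C$ have lifts and that all their lifts are $(p,q)$-cocartesian, or equivalently $q$-cocartesian \cite[Proposition~2.4.1.3]{HTT}. Condition (b) is dual.

Bifibrations are stable under limits and cotensors, and under filtered colimits over a fixed base. Straightening $q$ identifies the bifibrations over $C\times X$ with $\Fun(X,\Fun(C^\op,\Spc))$, naturally in $X$ \cite{AF,Stevenson}.
\end{rec}

\begin{dfn}
A \emph{profunctor} is a span $N\to C\times X$ that is a bifibration at every stage. For small $C$ and $X$, let $\Prof(C,X)\subset\cK_{/C\times X}$ be the full subcategory of small profunctors. For a possibly large profunctor $N$ and a small span $(a,b):Z\to C\times X$, put $N[Z]=\Map_{/C\times X}(Z,N)$.
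\end{dfn}

For example, if $f\in E(C)$ and $g\in E(X)$, then $f\da g$ is a large profunctor, and
\[ (f\da g)[Z]=\Map_{E(Z)}(fa,gb). \]
If $U$ is a profunctor over $C\times E$ with $E$ large, cocartesian pushforward makes $w\mapsto w^*U$ a functor on $E(X)$.

\begin{dfn}
A map of small spans over $C\times X$ is \emph{reflective} if it has a left adjoint with invertible counit and with unit inverted in $X$. It is \emph{coreflective} if it has a right adjoint with invertible unit and with counit inverted in $C$.
\end{dfn}

\begin{exm}\label{exm:refl}
For $c:Z\to C$, the map $Z\to C\da c$ is reflective over $C\times Z$, and $Z\to c\da C$ is coreflective over $Z\times C$. For a cocartesian fibration $\pi:K\to X$ and any map $K\to C$, the map $K_u\to\pi\da u$ is reflective over $C\times X'$.
\end{exm}

\begin{lem}\label{lem:loceq}
The inclusion $\Prof(C,X)\subset\cK_{/C\times X}$ has a left adjoint $\ell$. The maps inverted by $\ell$, which we call \emph{local equivalences}, form the strongly saturated class generated by the reflective and coreflective maps. They are inverted by $N[-]$ for every large profunctor $N$.
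\end{lem}

\begin{proof}
Let $j:Z\to Z'$ be reflective, with left adjoint $r$ and unit $h$, and let $(a,b)$ be the structure map of $Z'$. Define $\sigma:N[Z]\to N[Z']$ to be restriction along $r$ followed by cartesian transport along $(ah,bh)$. For $n\in N[Z']$, the arrow $nh:n\to njr$ lies over $(ah,bh)$, and it is cartesian because $bh$ is invertible. Thus $\sigma j^*\simeq\id$. The composite $j^*\sigma$ is $(rj)^*$ followed by transport along the invertible arrow $(ahj,bhj)$, so it is an equivalence. Hence $N[-]$ inverts reflective maps, and dually coreflective ones.

Choose a small set of objects $G$ that generates $\cK$ under colimits. Let $S$ consist of the maps $A\otimes G\to B\otimes G$, where $A\subset B\to C(G)\times X(G)$ is as in Recollection~\ref{rec:bifib}. Those of type (a) are coreflective and those of type (b) are reflective. A span is $S$-local exactly when it is a bifibration at each stage $G$, and hence, by passing to limits, at all stages. So $\ell$ exists and inverts precisely the strongly saturated class generated by $S$ \cite[Proposition~5.5.4.15]{HTT}. This class contains all reflective and coreflective maps by the first paragraph. Finally, $N[-]$ inverts $S$ and takes colimits to limits.
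\end{proof}

\begin{prp}\label{prp:basechange}
Suppose that $\cK$ has exponentiable fibrations. Let $Z\to Z'$ be a local equivalence over $C\times X$, where $Z\to X$ and $Z'\to X$ are cocartesian fibrations. Then for every $u:X'\to X$, the map $Z_u\to Z'_u$ is a local equivalence over $C\times X'$.
\end{prp}

\begin{proof}
Consider the functor $\Phi:\cK_{/C\times X}\to\cK_{/C\times X'}$ that sends $(a,b):W\to C\times X$ to
\[ b\da u=W\times_X(X\da u). \]
It preserves colimits because $X\da u\to X$ is a cartesian fibration.

Suppose that $j$ is coreflective, with right adjoint $r$. Then $\Phi(j)$ has the right adjoint
\[ (z,\ bz\to ux')\longmapsto(rz,\ bjrz\to bz\to ux'), \]
whose counit is again inverted in $C$. If instead $j$ is reflective, with left adjoint $r$, the same formula defines a left adjoint of $\Phi(j)$, using the inverse of $bz\to bjrz$. Its unit is the identity in $X'$. By Lemma~\ref{lem:loceq}, $\Phi$ therefore preserves local equivalences.

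The maps $Z_u\to\Phi(Z)$ and $Z'_u\to\Phi(Z')$ are reflective by Example~\ref{exm:refl}, and we conclude by two-out-of-three.
\end{proof}

\section{Colimits}

In this section we define colimits in a large object and prove that they can be glued.

\begin{dfn}
Let $\pi:K\to X$ be a cocartesian fibration in $\cK$, let $E$ be a large object, and let $f\in E(K)$. A \emph{cone} on $f$ is an object $g\in E(X)$ with an arrow $f\to g\pi$. For $u:X'\to X$ and $g'\in E(X')$ it induces a map
\[ \gamma(u,g'):\Map_{E(X')}(gu,g')\to\Map_{E(K_u)}(f|_{K_u},g'\pi_u). \]
Call $u$ \emph{good} if $\gamma(u,g')$ is an equivalence for all $g'$. The cone is a \emph{colimit cone} if every $u$ is good, and we then write $g=\pi_!f$.

Let $\cU$ be a class of cocartesian fibrations. We say that $E$ is \emph{$\cU$-cocomplete} if $\pi_!f$ exists for all $\pi\in\cU$ and all $f$. We write $\Fun^{\cU}(D,E)\subset\Fun(D,E)$ for the full subcategory of maps that preserve these colimit cones. If $\cU$ consists of all cocartesian fibrations, we say \emph{cocomplete} and write $\Fun^L$.
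\end{dfn}

Colimit cones are stable under base change, and the space of colimit cones on $f$ is empty or contractible. Gluing them requires an argument, because colimits in $\cK$ are not stable under arbitrary pullback.

\begin{lem}\label{lem:local}
Suppose that $\cK$ has exponentiable fibrations, and fix $\pi:K\to X$ and $f\in E(K)$.
\begin{enumerate}
\item For any cone on $f$, the good maps are closed under colimits in $\cK_{/X}$, and a map $[1]\otimes Z\to X$ is good if its two ends are.
\item Suppose that $X=\colim X_i$ and $f$ has a colimit over each $X_i$, or that $X=[1]\otimes Y$ and $f$ has a colimit over both ends. Then $\pi_!f$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By exponentiability, both sides of $\gamma$ take colimits in $X'$ to limits. For $u:[1]\otimes Z\to X$, use subscripts for the restrictions to the two ends. Lemma~\ref{lem:cyl} gives
\begin{equation}\label{eq:cones}
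\Map(f|_{K_u},g'\pi_u)\simeq\Map(f_0,g'_0\pi_0)\times_{\Map(f_0,g'_1\pi_0)}\Map(f_1,g'_1\pi_1).
\end{equation}
Mapping spaces in $E(Z)^{[1]}$ have the same form. So $\gamma(u,g')$ is the fiber product of $\gamma(u_0,g'_0)$ and $\gamma(u_1,g'_1)$ over $\gamma(u_0,g'_1)$.

(2) We first find a cone that restricts to the given colimit cones. In the first case $K=\colim K|_{X_i}$, so the space of cones on $f$ is the limit of the spaces of cones over the $X_i$. We take the limit of the contractible subspaces of colimit cones. In the second case, let $g_0$ and $g_1$ be the two colimits. The cone $f_0\to f_1\tau\to g_1\pi_0$ induces an arrow $g_0\to g_1$, and \eqref{eq:cones} supplies the required cone.

Now let $u:X'\to X$ be arbitrary, and consider the cartesian fibration $p:X\da u\to X$. In the first case it is the colimit of its pullbacks to the $X_i$. In the second case it decomposes as in the dual part of Lemma~\ref{lem:cyl}. Either way, $p$ is good by (1). For $g'\in E(X')$, the map $\gamma(p,g'q)$ is the top row of the square
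\[ \begin{array}{ccc}
(g\da g')[X\da u]&\longrightarrow&(f\da g')[\pi\da u]\\
\downarrow&&\downarrow\\
(g\da g')[X']&\longrightarrow&(f\da g')[K_u],
\end{array} \]
and $\gamma(u,g')$ is the bottom row. The vertical maps are equivalences by Example~\ref{exm:refl} and Lemma~\ref{lem:loceq}. So $u$ is good.
\end{proof}

\section{The universal property of presheaf objects}\label{sec:universal}

In this section we assume that a presheaf object is given and show that it is the free cocompletion.

\begin{dfn}
A \emph{presheaf object} for $C\in\cK$ is a map $y:C\to P$ to a large object such that, for every $X\in\cK$, the functor $w\mapsto y\da w$ is an equivalence from $P(X)$ onto $\Prof(C,X)$.
\end{dfn}

Fix such a $y:C\to P$.

\begin{lem}\label{lem:presheaf}
\leavevmode
\begin{enumerate}
\item For $c:Z\to C$, the map $Z\to y\da yc$ is a local equivalence over $C\times Z$.
\item For $w\in P(X)$, the tautological arrow $yp\to wq$ is a colimit cone along $q:y\da w\to X$.
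\item Let $\pi:K\to X$ be a cocartesian fibration. Cones $v\to w\pi$ in $P$ correspond to maps $y\da v\to y\da w$ over $C\times X$. A cone is a colimit cone if and only if the pullback of this map along every $X'\to X$ is a local equivalence.
\item If $\cK$ has exponentiable fibrations, then $P$ is cocomplete.
\end{enumerate}
\end{lem}

\begin{proof}
Every small profunctor has the form $y\da w'$, and $\Map(w,w')\simeq(y\da w')[y\da w]$ by definition. For $w=yc$, composing this equivalence with restriction to $(y\da w')[Z]=\Map(yc,w')$ gives the identity, which proves (1). Applied to $wu$, the same equivalence is the map $\gamma(u,w')$ of the tautological cone, which proves (2).

Since $y\da w'\pi$ is the pullback of $y\da w'$, we also have $\Map(v,w'\pi)\simeq(y\da w')[y\da v]$. This gives the correspondence in (3), and it identifies $\gamma(u,w')$ with the restriction map
\[ (y\da w')[(y\da w)_u]\to(y\da w')[(y\da v)_u]. \]
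This proves (3). For (4), regard $y\da v$ as a span over $C\times X$ and write its reflection $\ell(y\da v)$ as $y\da w$. Both spans are cocartesian fibrations over $X$, so (3) and Proposition~\ref{prp:basechange} apply.
\end{proof}

By (1) and Example~\ref{exm:refl}, $C\da c\simeq y\da yc$, so $y$ is fully faithful. If $P$ is cocomplete, let $P^{\cU}\subset P$ be the smallest full subobject that contains $y$ and is closed under $\cU$-colimits. It is $\cU$-cocomplete. By (2), it equals $P$ when $\cU$ consists of all cocartesian fibrations.

\begin{thm}\label{thm:universal}
Suppose either that $\cK$ has exponentiable fibrations and $\cU$ is any class of cocartesian fibrations, or that $P$ is cocomplete and $\cU$ consists of all of them. Then for every $\cU$-cocomplete $E$, restriction is an equivalence
\[ y^*:\Fun^{\cU}(P^{\cU},E)\xrightarrow{\ \simeq\ }E(C). \]
Moreover, every object of $\Fun^{\cU}(P^{\cU},E)$ preserves all colimit cones of $P$ that lie in $P^{\cU}$.
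\end{thm}

\begin{proof}
Write $D=P^{\cU}$. For $f\in E(C)$ and $w\in P(X)$, let $w*f$ be the colimit of $fp$ along $q:y\da w\to X$, if it exists. It is characterized by
\begin{equation}\label{eq:weighted}
\Map((w*f)u,g')\simeq(f\da g')[(y\da w)_u].
\end{equation}

\emph{Step 1: $w*f$ exists for all $w$ in $D$.} Lemma~\ref{lem:presheaf}(1) and Lemma~\ref{lem:loceq} show that $y*f$ exists, and that restricting its cone along $C\to y\da y$ gives an equivalence $f\simeq y*f$. Under the second hypothesis there is nothing more to prove. Under the first, the $w$ for which $w*f$ exists form a full subobject by Lemma~\ref{lem:local}(2), so it remains to check closure under $\cU$-colimits.

Let $w=\pi_!v$ with $\pi\in\cU$, suppose that $v*f$ exists, and put $g=\pi_!(v*f)$. By Lemma~\ref{lem:presheaf}(3) and Lemma~\ref{lem:loceq},
\[ \Map(gu,g')\simeq(f\da g')[(y\da v)_u]\simeq(f\da g')[(y\da w)_u], \]
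naturally in $u$ and $g'$. The image of $\id_g$ is therefore a colimit cone exhibiting $g$ as $w*f$.

\emph{Step 2: the extension $y_!f$.} Let $U=y\da D$. As a presheaf of spaces, $U$ is the colimit of the objects $y\da w$ over all $w:X\to D$. Hence $q^*:\Fun(D,E)\to\Fun(U,E)$ is the limit of the functors $q^*:E(X)\to E(y\da w)$. The $\infty$-category of pairs $(F,\ fp\to Fq)$ with $F\in\Fun(D,E)$ is thus a limit of $\infty$-categories of cones. By Step 1 these have initial objects, which the transition functors preserve. So the limit has an initial object $(y_!f,\epsilon)$, and $(y_!f)(w)=w*f$. By its universal property it is functorial in $f$. Restricting $\epsilon$ along $C\to U$ gives a natural equivalence $f\simeq y^*y_!f$.

\emph{Step 3: $F=y_!f$ preserves colimits.} Let $\zeta:v\to w\pi$ be a colimit cone of $P$ lying in $D$, and let $j:y\da v\to y\da w$ be the associated map. There is an arrow in $U(y\da v)$, lying over $(\id,\zeta q)$, from the tautological object to the restriction along $j$ of the tautological object of $U(y\da w)$. Naturality of $\epsilon$ along this arrow gives $j^*\epsilon_w\simeq(F\zeta q)\circ\epsilon_v$. Thus \eqref{eq:weighted} identifies the map $\gamma(u,g')$ of the cone $F\zeta$ with
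\[ j_u^*:(f\da g')[(y\da w)_u]\to(f\da g')[(y\da v)_u]. \]
This is an equivalence by Lemma~\ref{lem:presheaf}(3) and Lemma~\ref{lem:loceq}.

\emph{Step 4: uniqueness.} Let $F\in\Fun^{\cU}(D,E)$. Applying $F$ to the tautological arrow $yp\to q$ on $U$ and using Step 2, we obtain a map $\alpha:y_!y^*F\to F$, natural in $F$. The composite $y^*F\simeq y^*y_!y^*F\to y^*F$ is the identity, so $\alpha$ is invertible at $y$. The full subobject on which $\alpha$ is invertible is closed under $\cU$-colimits, since its source and target both preserve them. It is therefore all of $D$. So $y_!$ is inverse to $y^*$, and the last assertion follows from Step 3.
\end{proof}

\subsection*{The internal form}
Suppose that $\cK$ has exponentiable fibrations and that $\cU$ is stable under base change. For $Z\in\cK$, the formula $E^Z(X)=E(Z\times X)$ defines a large object, because $Z\to1$ is a fibration. The internal hom is given by $\underline{\Fun}(D,E)(Z)=\Fun(D,E^Z)$, and we put $\underline{\Fun}^{\cU}(D,E)(Z)=\Fun^{\cU}(D,E^Z)$.

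A colimit cone in $E$ along $Z\times\pi$ is a colimit cone in $E^Z$ along $\pi$. So if $E$ is $\cU$-cocomplete, then so is each $E^Z$, and the restrictions $E^Z\to E^{Z'}$ preserve $\cU$-colimits. Applying Theorem~\ref{thm:universal} to every $E^Z$ gives
\begin{equation}\label{eq:internal}
\underline{\Fun}^{\cU}(P^{\cU},E)\xrightarrow{\ \simeq\ }\underline{\Fun}(C,E).
\end{equation}

\section{Presheaf objects in an \texorpdfstring{$(\infty,2)$}{(infinity,2)}-topos}\label{sec:topoi}

From now on $T$ is a small $(\infty,2)$-category, and we identify $t\in T$ with the $T$-category it represents. Limits, colimits, tensors and cotensors in $\Cat_T$ are computed objectwise, and the objects $t$ and $[1]\times t$ generate $\Cat_T$ under colimits. It follows that $\Cat_T$ has exponentiable fibrations, and that a span in $\Cat_T$ is a profunctor exactly when it is objectwise a bifibration.

By a \emph{localization} we mean an accessible $2$-categorical reflector $L:\Cat_T\to\cK$ onto a full subcategory. We write $\eta$ for its unit. Since $K(Z)\simeq K(LZ)$ for $K\in\cK$, the notions of fibration and profunctor in $\cK$ agree with those in $\Cat_T$.

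\subsection*{Localizing fibrations}
We state the next lemma in a form that also serves in \S\ref{sec:converse}. Say that $L$ \emph{preserves commas over $X$} if $L(a\da b)\simeq La\da Lb$ for all maps $a,b$ with target $X$. Borrowing a term from \cite{CJSV}, call a map $Z\to Z'$ of $\Cat_T$ \emph{liberal} if $E(Z')\to E(Z)$ is conservative for all $E\in\cK$. Call a span $(p,q)$ a \emph{two-sided fibration} if $q$ is a cocartesian fibration whose cocartesian arrows are inverted by $p$, and $p$ is a cartesian fibration whose cartesian arrows are inverted by $q$.

\begin{lem}\label{lem:L}
Let $L$ be a localization that preserves commas over $X$.
\begin{enumerate}
\item If $\pi:K\to X$ is a cocartesian fibration, then so is $L\pi$, the map $K\to LK$ preserves cocartesian arrows, and $L$ preserves all pullbacks of $\pi$. The dual statement holds for cartesian fibrations.
\item Suppose that $L$ also preserves commas over $C$, and let $M\to C\times X$ be a profunctor. Then $LM\to LC\times LX$ is a two-sided fibration. It is a profunctor if $M^{[1]}\to(LM)^{[1]}$ is liberal.
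\end{enumerate}
\end{lem}

\begin{proof}
(1) The $2$-functor $L$ preserves the adjunction of Recollection~\ref{rec:street}. So $L\pi$ is a cocartesian fibration, and $L$ takes the universal cocartesian arrow of $\pi$ to that of $L\pi$. This gives the first two claims.

Given $u:X'\to X$, apply $L$ to the adjunction between $K_u$ and $\pi\da u$. We obtain a fully faithful right adjoint $LK_u\to L\pi\da Lu$ whose unit is invertible in $LX'$ and cocartesian in $LK$. Its image lies in the full subobject $LK\times_{LX}LX'$. At an object of that subobject, the $LK$-component of the unit is a cocartesian arrow over an invertible arrow, so the unit is invertible. Hence the image is the whole subobject.

(2) The universal cocartesian and cartesian arrows of $LM$ come from those of $M$, which proves the first claim. In a two-sided fibration, every arrow factors uniquely as a $q$-cocartesian arrow, then an arrow inverted by both $p$ and $q$, then a $p$-cartesian arrow. The span is a profunctor exactly when the middle factor is always invertible.

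It suffices to check this for the universal arrow of $LM$, which lives at the stage $(LM)^{[1]}$. By (1), the restriction of its factorization to $M^{[1]}$ is the image of the factorization of the universal arrow of $M$. There the middle factor is invertible. Since $M^{[1]}\to(LM)^{[1]}$ is liberal, it was invertible to begin with.
\end{proof}

\subsection*{Descent}
For the rest of this section, $\cK$ is an $(\infty,2)$-topos and $L$ preserves all comma objects. We do not assume that $L$ preserves all pullbacks. By Lemma~\ref{lem:L} it preserves profunctors and pullbacks of fibrations. Colimits and tensors in $\cK$ are obtained by applying $L$ to those of $\Cat_T$, so $\cK$ has exponentiable fibrations.

\begin{prp}\label{prp:descent}
Let $C\in\cK$.
\begin{enumerate}
\item If $X=\colim X_i$, then pullback gives $\Prof(C,X)\simeq\lim\Prof(C,X_i)$.
\item The pushforward $N\mapsto(\tau_N:N_0\to N_1)$ gives $\Prof(C,[1]\otimes X)\simeq\Prof(C,X)^{[1]}$.
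\end{enumerate}
\end{prp}

\begin{proof}
(1) The pullback functor $\cK_{/C\times X}\to\lim\cK_{/C\times X_i}$ has the colimit as its left adjoint. The counit is invertible on profunctors by exponentiability. It remains to prove that the colimit of a cartesian family of profunctors $M_i$ is a profunctor whose pullbacks are the $M_i$.

In $\Cat$, straightening provides a profunctor with these pullbacks, and it is the colimit by what we just said. The assertion follows in $\Cat_T$ because it can be checked objectwise. It follows in $\cK$ by forming the colimit in $\Cat_T$ and applying $L$.

(2) For a map $\phi:M_0\to M_1$ of profunctors, $\Cyl(\phi)$ is a span over $C\times([1]\otimes X)$. Uniqueness of cocartesian lifts gives
\[ N[\Cyl(\phi)]\simeq N_0[M_0]\times_{N_1[M_0]}N_1[M_1]=\Map(\phi,\tau_N). \]
The counit $\Cyl(\tau_N)\to N$ is invertible by Lemma~\ref{lem:cyl}. It remains to prove that $\Cyl(\phi)$ is a profunctor whose ends are $M_0$ and $M_1$. In $\Cat$, straightening shows that $\phi\simeq\tau_N$ for some $N$, and then $\Cyl(\phi)\simeq N$. The assertion passes to $\Cat_T$ and to $\cK$ as in (1).
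\end{proof}

\begin{thm}\label{thm:existence}
Every object $C$ of an $(\infty,2)$-topos has a presheaf object.
\end{thm}

\begin{proof}
Let $P$ be the presheaf $X\mapsto\Prof(C,X)^{\simeq}$. It is a large object by Proposition~\ref{prp:descent}(1). Let $U$ be the presheaf of profunctors $M$ together with a section of $M\to X$. This is again a large object. It maps to $C\times P$, and its pullback along $w:X\to P$ is the profunctor classified by $w$.

We claim that $U$ is a profunctor. Consider a lifting problem from Recollection~\ref{rec:bifib} over a simplex $B\to C(Z)\times P(Z)$. Put $B'=B$ in case (a), and let $B'$ be $B$ with its last edge collapsed in case (b). The simplex determines a map $w:B'\otimes Z\to P$. Our problem is then a lifting problem of the same type for the profunctor $w^*U$, which proves the claim.

We obtain functors $P(X)\to\Prof(C,X)$, $w\mapsto w^*U$. They are equivalences on spaces of objects by definition, and on spaces of arrows by Proposition~\ref{prp:descent}(2). So they are equivalences.

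Let $y:C\to P$ classify $C^{[1]}$. The identity arrows give a map $C\to U$ over $(\id,y)$, and cocartesian pushforward extends it to a map $y\da P\to U$ over $C\times P$. On the fibers over $(c,w)\in C(Z)\times P(Z)$, this map is
\[ \Map_{P(Z)}(yc,w)\simeq(w^*U)[C\da c]\to(w^*U)[Z]. \]
It is an equivalence by Example~\ref{exm:refl} and Lemma~\ref{lem:loceq}. Thus $y\da P\simeq U$, and $y$ is a presheaf object.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:existence}, Lemma~\ref{lem:presheaf}(4), Theorem~\ref{thm:universal} and \eqref{eq:internal}.
\end{proof}

\section{Recognizing \texorpdfstring{$(\infty,2)$}{(infinity,2)}-topoi}\label{sec:converse}

In this section we prove the following statement, from which Theorem~\ref{thm:converse} will follow.

\begin{thm}\label{thm:recognition}
Let $L:\Cat_T\to\cK$ be a localization such that $\cK$ contains the representables and has exponentiable fibrations. If every representable has a presheaf object in $\cK$, then $L$ preserves comma objects.
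\end{thm}

The main difficulty is to describe the arrows of $LY$ in terms of $Y$. We do this by mapping $Y$ into a presheaf object, in the manner of the encode--decode method of homotopy type theory \cite{LS}. This determines comma objects in $LY$ only up to the reflector $\ell$, and a second argument shows that $\ell$ has no effect. We start with a reduction to representables.

\begin{lem}\label{lem:reduce}
Let $\cW$ be a class of maps in $\Cat_T$ that is closed under colimits of arrows and under $[1]\times-$. Let $K\to K'$ be a map of cocartesian fibrations over $Y$ that preserves cocartesian arrows. If its pullback along every $t\to Y$ lies in $\cW$, then so does its pullback along every $B\to Y$. The dual statement holds for cartesian fibrations.
\end{lem}

\begin{proof}
The case $B=[1]\times t$ follows from Lemma~\ref{lem:cyl}. The class of $B$ for which the claim holds for all maps $B\to Y$ is closed under colimits, by exponentiability.
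\end{proof}

Both the $L$-equivalences and the liberal maps form such a class $\cW$.

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
We write $\Prof_T,\ell_T$ for profunctors and their reflector in $\Cat_T$, and $\Prof_{\cK},\ell_{\cK}$ for those in $\cK$. Let $a:A\to Y$ and $b:B\to Y$ be maps in $\Cat_T$.

\emph{Step 1: $L$ preserves commas over every $Y\in\cK$.} First suppose that $A\in\cK$. The fibration $a\da Y\to Y$ is exponentiable both in $\Cat_T$ and in $\cK$. So both sides of $L(a\da b)\to a\da Lb$ preserve colimits in $B$. This map is an equivalence for $B=t$. It is one for $B=[1]\times t$ by Lemma~\ref{lem:cyl}, applied in $\Cat_T$ and in $\cK$. Hence it is always an equivalence. The case $B\in\cK$ is dual.

For general $A$, the dual case says that $a\da Y\to La\da Y$ pulls back to an $L$-equivalence along every $t\to Y$. By Lemma~\ref{lem:reduce}, $a\da b\to La\da b$ is an $L$-equivalence, and the first case completes the step.

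\smallskip
Now let $Y$ be arbitrary. By Step 1 for $LY$, we have $L(\eta a\da\eta b)\simeq La\da Lb$. It thus remains to show that
\[ c_{a,b}:a\da b\to\eta a\da\eta b \]
is an $L$-equivalence. Applying Lemma~\ref{lem:reduce} once in each variable shows the following: if $c_{a,b}$ is liberal, respectively an $L$-equivalence, for all representable $A$ and $B$, then it is so for all $A$ and $B$.

\emph{Step 2: for $A=s$ and $B=t$ representable, $c_{a,b}$ is the reflection of $a\da b$ into $\Prof_{\cK}(s,t)$.} The inclusion $\Prof_{\cK}(s,t)\subset\Prof_T(s,t)$ has the left adjoint $\lambda=\ell_{\cK}L$. This left adjoint commutes with pullback along maps $t'\to t$. Indeed, by Step 1 and Lemma~\ref{lem:L}(1), $L$ preserves these pullbacks and $LM\to t$ is a cocartesian fibration for every profunctor $M$, so that Proposition~\ref{prp:basechange} applies to $LM\to\ell_{\cK}LM$.

Let $P$ be the presheaf object of $s$ in $\cK$. Regard it as a large object of $\Cat_T$ by setting $P(Y)=P(LY)$. Let $P'$ be the presheaf object of $s$ in $\Cat_T$, as constructed in Theorem~\ref{thm:existence}. The profunctor $y\da P$ is classified by a map $\iota:P\to P'$, which at the stage $Y$ is
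\[ \eta^*:\Prof_{\cK}(s,LY)\to\Prof_T(s,Y). \]
Call an arrow $M\to\iota N$ of $P'(Y)$ a \emph{reflection} if it induces $\Map(N,-)\simeq\Map(M,\iota-)$. Call it a \emph{pointwise reflection} if its restriction along every $t\to Y$ is a reflection. We claim that every $M$ has a pointwise reflection, and that every pointwise reflection is a reflection.

For $Y=t$ this is what we showed about $\lambda$. For $Y=[1]\times t$ it follows because $\iota_Y=\Fun([1],\iota_t)$ and every map from a representable factors through an end. Suppose that $Y=\colim Y_i$ and that the claim holds for each $Y_i$. The pointwise reflections over the $Y_i$ are unique and stable under restriction, so they glue. The result is pointwise, because every $t\to Y$ factors through some $Y_i$. Any pointwise reflection over $Y$ is a reflection, because mapping spaces in $P(Y)$ and $P'(Y)$ are limits of those over the $Y_i$. This proves the claim. By uniqueness, all reflections are pointwise.

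The map $a\da Y\to\iota(\eta a\da LY)$ is a reflection. Indeed, by Example~\ref{exm:refl} and Lemma~\ref{lem:loceq}, both $\Map(\eta a\da LY,N)$ and $\Map(a\da Y,\iota N)$ are the fiber of $N(s)$ over $(\id_s,\eta a)$. Its restriction along $b$ is $c_{a,b}$, which is therefore a reflection too.

\emph{Step 3: $Y^{[1]}\to(LY)^{[1]}$ is liberal for every $Y$.} We first show that $M\to\lambda M$ is liberal for $M\in\Prof_T(s,t)$. Choose a regular cardinal $\kappa$ such that $\cK$ is closed under $\kappa$-filtered colimits. Define a sequence of profunctors by
\[ M_0=M,\qquad M_{\alpha+1}=\ell_TLM_\alpha, \]
taking colimits at limit ordinals. Then $M_\kappa=\colim_{\alpha<\kappa}LM_\alpha$ is a profunctor that lies in $\cK$. Each step is inverted by mapping into an object of $\Prof_{\cK}(s,t)$, so $M_\kappa=\lambda M$.

By Step 1 and Lemma~\ref{lem:L}(2), $N=LM_\alpha$ is a two-sided fibration. The objectwise essential image of $N\to\ell_TN$ is thus closed under cartesian and cocartesian transport, so it is a profunctor. By the universal property of $\ell_T$ it is all of $\ell_TN$. Hence $M\to\lambda M$ is a transfinite composite of $L$-equivalences and objectwise essentially surjective maps. These are liberal, and so is their composite.

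By Step 2 and the reduction that precedes it, all $c_{a,b}$ are liberal. In particular $Y^{[1]}\to\eta\da\eta$ is liberal, and $\eta\da\eta\to(LY)^{[1]}$ is an $L$-equivalence by Step 1.

\emph{Step 4: conclusion.} Let $M\in\Prof_T(s,t)$. By Step 3 applied to $Y=M$, Lemma~\ref{lem:L}(2) shows that $LM$ is already a profunctor. Thus $\lambda M=LM$. By Step 2, $c_{a,b}$ is an $L$-equivalence for representable $A$ and $B$, and hence for all $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The first assertion was proved in \S\ref{sec:universal}. The implication $(1)\Rightarrow(2)$ is Theorem~\ref{thm:main}, and $(2)\Rightarrow(3)$ is immediate.

Assume (3). Choose $\kappa$ such that $\cK$ is $\kappa$-compactly generated and its $\kappa$-compact objects are closed under $[1]\otimes-$. Let $T$ be the full sub-$(\infty,2)$-category that they span. The restricted Yoneda functor $\cK\to\Cat_T$ preserves $\kappa$-filtered colimits and has a left adjoint $L$. The counit is invertible on $T$, and hence everywhere. So $L$ is a localization to which Theorem~\ref{thm:recognition} applies.
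\end{proof}

\section{Comparisons and examples}\label{sec:examples}

\subsection*{Bases with invertible \texorpdfstring{$2$}{2}-morphisms}
Let $\cB$ be an $\infty$-topos. A presentation of $\cB$ as a left exact localization of presheaves exhibits $\Cat(\cB)$ as an $(\infty,2)$-topos, whose large objects are the large $\cB$-categories. The objects $A$ and $[1]\otimes A$, for $A\in\cB$, generate it under colimits. Every map $K\to A$ is a cocartesian fibration, since $A$ is a groupoid at each stage.

By Lemma~\ref{lem:local}, existence and preservation of colimits can be tested on the maps $K\to A$, and goodness can be tested on the maps $A'\to A$ of $\cB$. So $E$ is cocomplete exactly when it has all small $\cB_{/A}$-colimits for every $A$, and likewise for preservation. These are the notions of \cite{MW}.

If $\cB$ consists of the presheaves on an $\infty$-category $T$, it suffices to take $A$ and $A'$ representable. A colimit cone along $K\to t$ is then a cone that is initial over every $t'\to t$. This is a $T_{/t}$-colimit diagram in the sense of \cite[Definition~5.2 and Lemma~4.5]{Shah}. We recover $T$-cocompleteness and strong preservation of $T$-colimits. Finally, $\Prof(1,t)=\cB_{/t}=\underline{\Spc}_T(t)$. So Theorem~\ref{thm:main} specializes to \cite[Theorem~1.1]{Shah}.

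\begin{rem}\label{rem:new}
Suppose that $\Cat_T\simeq\Cat(\cB)$ for an $(\infty,2)$-category $T$. Then each representable $t$ is a colimit of objects $[n]\times A$, where $A$ is objectwise a groupoid. The identity of $t$ factors through one of these, and hence through $A$. So $t$ is a retract of $A$, and all $2$-morphisms of $T$ are invertible.
\end{rem}

\subsection*{Decomposing colimits}
The large objects of $\Cat_T$ are the $2$-functors from $T^\op$ to large $\infty$-categories. Let $\cU_0$ consist of the projections $I\times t\to t$ for $I\in\Cat$, together with the projections $a\da t\to t$ for morphisms $a:s\to t$ of $T$. By Lemma~\ref{lem:local}(1), colimits of the first kind are colimits in $E(t)$ that are preserved by all restriction functors. Those of the second kind generalize indexed coproducts. The next statement is thus an analogue of \cite[Corollary~12.15]{Shah}.

\begin{prp}
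A large $T$-category is cocomplete if and only if it is $\cU_0$-cocomplete. A map between cocomplete $T$-categories preserves all colimits if and only if it preserves $\cU_0$-colimits.
\end{prp}

\begin{proof}
We first show that $\PP(C)^{\cU_0}=\PP(C)$. The subcategory $\PP(C)^{\cU_0}(t)\subset\Prof(C,t)$ is closed under colimits. Given a span $(c,a):s\to C\times t$, it contains the colimit $w$ of $ycp$ along $a\da t\to t$. By Example~\ref{exm:refl} and Lemma~\ref{lem:presheaf}, the maps
\[ s\to a\da t\to y\da ycp\to y\da w \]
are local equivalences over $C\times t$, so $y\da w=\ell(s)$. These objects corepresent the fibers of a profunctor, which jointly detect equivalences. They therefore generate $\Prof(C,t)$ under colimits.

Now let $E$ be $\cU_0$-cocomplete, let $\pi:K\to X$ be a cocartesian fibration, and let $f\in E(K)$. By Theorem~\ref{thm:universal}, $f$ extends to a map $F:\PP(K)\to E$ that preserves all colimit cones. It takes the colimit cone of $y$ along $\pi$ to a colimit cone on $f$. If $G:E\to E'$ preserves $\cU_0$-colimits, the same theorem shows that $GF$ preserves all colimit cones. So $G$ preserves this cone on $f$.
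\end{proof}

\subsection*{The hypotheses of the converse}

\begin{exm}\label{exm:lex}
Let $\cK$ consist of the small $\infty$-categories with finite limits and the left exact functors; compare \cite{GL}. It has a zero object, so products do not preserve initial objects and $\cK$ is not an $(\infty,2)$-topos. We show that the Yoneda embedding $y:C\to P=\Fun(C^\op,\Spc)$ is nevertheless a cocomplete presheaf object. By Theorem~\ref{thm:universal} it is then the free cocompletion.

A profunctor in $\cK$ is a left exact span $M\to C\times X$ whose underlying span is a bifibration, so $M=y\da w$ for a functor $w:X\to P$. If $w$ is left exact then so is this span. Conversely, suppose that the span is left exact. The right fibration classified by $w(1)$ has a final object over $1\in C$, so $w(1)$ is final. For $c\in C$, the left fibration $M_c\to X$ has and preserves pullbacks. Given a cospan in $M_c$, the lifts of the limit cone of its image in $X$ thus form a groupoid with a final object, which is contractible. So $w$ preserves pullbacks. Maps between such spans are automatically left exact, because $(p,q)$ is conservative. Hence $P$ is a presheaf object.

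Left exact functors to spaces are the filtered colimits of corepresentables, so ordinary left Kan extension preserves left exactness of functors to $P$. Along a cocartesian fibration it also commutes with base change. Hence $P$ is cocomplete. Since $\cK$ is not cartesian closed, the universal property here is meant in the form $\Fun^L(P,E)\simeq E(C)$.
\end{exm}

\begin{exm}\label{exm:point}
Let $T$ have one object, with monoidal category of endomorphisms $([1],\min)$. The element $0$ acts on each $X\in\Cat_T$ as a coreflection $\Gamma:X\to X_0\subset X$, with counit $\epsilon$. Let $\cK$ consist of those $X$ for which $\Gamma$ is faithful, i.e.\ a monomorphism on mapping spaces.

Call a functor \emph{surjective} if it is essentially surjective and surjective on components of mapping spaces. Surjective and faithful functors form a pullback-stable factorization system on $\Cat$, which passes objectwise to $\Cat_T$. By orthogonality, the objects of $\cK$ are local for every surjective map that is an equivalence on $(-)_0$. Factoring $X\to X_0$ therefore defines a localization $L$ onto $\cK$. The maps just described are stable under pullback, so $\cK$ has exponentiable fibrations.

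For a left fibration $M\to X$ in $\Cat_T$, the map $\Gamma:M_x\to M_{\Gamma x}$ is inverse to pushforward along $\epsilon_x$. Thus $M$ is the pullback of $M_0\to X_0$ along $\Gamma$. It follows that $\underline{\Spc}_T$ inverts the maps $X\to LX$, and that left fibrations over objects of $\cK$ lie in $\cK$. So $1\in\cK$ has a presheaf object, and the conclusions of Theorem~\ref{thm:main} hold for $C=1$.

On the other hand, let $Y$ be obtained from two parallel arrows by adjoining an initial object, with $\Gamma$ constant at that object. On $Y$ and on $Y^{[1]}$, the functor $L$ is the reflection into posets. The two parallel arrows are incomparable in $L(Y^{[1]})$ and become equal in $(LY)^{[1]}$. So $L$ does not preserve comma objects. Since the representable $[1]$ lies in $\cK$, Theorems~\ref{thm:existence} and~\ref{thm:recognition} show that $\cK$ is not an $(\infty,2)$-topos.
\end{exm}

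\end{document}
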